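\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hmargin={3cm,3cm},vmargin={2.4cm,2.6cm}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\cqfd}{\hfill$\Box$\par\medskip}

\title{A short proof of the finiteness criterion for the Morse index of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textit{Keywords: Schr\"odinger operator, Morse index, positive solution, Picone identity.}\\
\textit{MSC Classification: 35P15, 58J50, 35B09}

\begin{abstract}
A Schr\"odinger operator $H=\Delta+V$, bounded from below on a complete Riemannian manifold, has finite Morse index exactly when $H\varphi=0$ has a positive solution near infinity, and its $L^2$ kernel is then finite dimensional. We give a short proof of this theorem of Devyver. The index and the kernel are bounded together, by one integration by parts and Rellich's theorem.
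\end{abstract}

\section{Introduction}

Many finiteness theorems in geometry depend on a scalar Schr\"odinger operator. In the Bochner technique, the norm of a harmonic section is a subsolution of such an operator, and one controls it by comparison with a positive solution defined near infinity (see \cite{PRS}). For a minimal hypersurface, the operator is the second variation of area, and the natural hypothesis is that it has finitely many negative directions (see \cite{FC}). This article is about the equivalence of these two kinds of hypothesis.

Let $M$ be a complete connected Riemannian manifold, let $\Delta=-\mathrm{div}\,\nabla$, and let $V\in L^\infty_{loc}$ be real. We assume that $H=\Delta+V$ is bounded from below on $C_0^\infty(M)$. It is then essentially self-adjoint \cite[Theorem 2.13]{BMS}, and we also write $H$ for its closure. In particular the kernel of $H$ consists of all $L^2$ distributional solutions of $Hu=0$.

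\begin{defin}
The operator $H$ has \textbf{finite Morse index} if its spectral projection for $(-\infty,0)$ has finite rank; this rank is the \textbf{Morse index}. Equivalently, the negative spectrum consists of finitely many eigenvalues of finite multiplicity.
\end{defin}

We shall prove the following result, which is Theorem 1.2 of Devyver \cite{D}.

\begin{thm}\label{main}
For $M$ and $H$ as above, these two conditions are equivalent:
\begin{enumerate}
\item $H$ has finite Morse index.
\item There are a compact set $K$ and an almost everywhere positive $\varphi\in W^{1,2}_{loc}(M\setminus K)$ such that $H\varphi=0$ weakly on $M\setminus K$.
\end{enumerate}
When they hold, $\mathrm{Ker}_{L^2}(H)$ is finite dimensional. Moreover, $\varphi$ can be chosen positive and $C^1$ on the whole of $M$, and smooth if $V$ is smooth.
\end{thm}

\begin{rem}
Since $V=-\Delta\varphi/\varphi$ outside $K$, a smooth $\varphi$ can only exist if $V$ is smooth there. Accordingly, \cite{D} works with smooth solutions for smooth $V$, and with $W^{1,2}_{loc}$ solutions in general (its Theorem 4.1). The statement above covers both cases.
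\end{rem}

The implication $(1)\Rightarrow(2)$ is due to Fischer-Colbrie \cite{FC}. It rests on the construction of positive solutions by Allegretto \cite{A1}, Moss and Piepenbrink \cite{MP}, and Fischer-Colbrie and Schoen \cite{FCS}. In Euclidean space, the finiteness of the negative spectrum under hypothesis (2) goes back to Piepenbrink \cite{P} and Allegretto \cite{A2}. On manifolds, Devyver obtains it, together with the statement on the kernel, from a Doob transform, the theory of parabolicity and the Birman--Schwinger principle.

The shortest earlier arguments that we know cut the space along a hypersurface. One is the proof by Doob transform and Neumann bracketing in \cite[Section 4.4]{D}, the first of two alternatives credited there to Castillon and Pinchover. The other was given by Basulto and Kamburov \cite[Section 2]{BK} for a free boundary analogue, and uses a trace inequality and Neumann eigenvalues. Neither treats the kernel.

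We leave the manifold and the operator as they are, and cut off the \emph{vector field} $\nabla\varphi/\varphi$. This gives an identity on the whole of $M$,
$$\langle Hu,u\rangle=\int_M|\nabla u-uX|^2+\int_M Wu^2,$$
where $X$ is continuous and $W$ is bounded with compact support. If the left side is non-positive, then $\nabla u$ is controlled by $u$ on one and the same bounded set, and Rellich's theorem finishes the proof. No strict inequality is needed, so the kernel requires no separate argument.

\begin{rem}
Completing the square with a vector field is the classical device of Jacobi and Picone (see for instance \cite{S}), and it underlies the Doob transform. The idea of restricting to a bounded region is present in \cite{D} and \cite{BK}. Our contribution is the shorter route from (2) to the finiteness of both index and kernel; Section \ref{comparison} lists what it removes. For $(1)\Rightarrow(2)$ we claim nothing new: we include a version of the argument of \cite{FC,FCS} so that the proof is complete.
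\end{rem}

\noindent Section 2 recalls the two local facts that we use. Section 3 proves the identity. Section 4 deduces Theorem \ref{main} and compares the proof with the earlier ones.

\section{On two local estimates}

Both facts in this section are textbook material; our reference is \cite{GT}.

\medskip
\noindent\textit{Notations}: Functions are real valued, and integrals are taken for the Riemannian measure. We set
$$q(u)=\int_M\left(|\nabla u|^2+Vu^2\right),\qquad u\in C_0^\infty(M),$$
and keep the letter $q$ for the closure of this form, with domain $\mathcal D(q)$. A \emph{coordinate ball} is the image, under a chart, of an open Euclidean ball whose closure lies in the domain of the chart.

\begin{lem}\label{harnack}
Let $U\subset M$ be open, with $|V|\leq m$ on $U$, and let $\varphi\in W^{1,2}_{loc}(U)$ be a non-negative weak solution of $H\varphi=0$. Then $\varphi$ is $C^1$, and on each component of $U$ it is either positive or identically zero. For every compact $A\subset U$,
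$$|\nabla\varphi|\leq C\varphi\quad\hbox{on }A,$$
where $C$ depends only on the metric, $A$, $U$ and $m$.
\end{lem}
\textit{Proof:}\\
On small concentric coordinate balls $B\subset 2B$, the interior $C^{1,\alpha}$ estimate \cite[Corollary 8.36]{GT} and the Harnack inequality \cite[Theorem 8.20]{GT} say that $\varphi$ is $C^1$ and that
$$\sup_B|\nabla\varphi|\leq C_1\sup_{2B}\varphi\leq C_2\inf_{2B}\varphi.$$
Thus the zero set of $\varphi$ is open and closed, and the estimate follows by covering $A$.
\cqfd

\begin{lem}\label{rellich}
Let $\Omega$ be a finite union of coordinate balls, and let $F$ be a subspace of $W^{1,2}(\Omega)$ on which $\|\nabla u\|_{L^2(\Omega)}\leq\Lambda\|u\|_{L^2(\Omega)}$. Then $\dim F$ is finite, and bounded in terms of $\Omega$ and $\Lambda$.
\end{lem}
\textit{Proof:}\\
By Rellich's theorem on each coordinate ball, the set $\{\|u\|_{L^2}\leq1,\ \|\nabla u\|_{L^2}\leq\Lambda\}$ is relatively compact in $L^2(\Omega)$. Cover it by finitely many $L^2$-balls of radius $1/2$. Each of them contains at most one member of an orthonormal family in $F$.
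\cqfd

\section{Consequences for the quadratic form}

Assume condition (2) of Theorem \ref{main}; adding a point to $K$, we may suppose that $K\neq\emptyset$. By Lemma \ref{harnack}, $\varphi$ is positive and $C^1$, so that $\xi:=\nabla\varphi/\varphi$ is continuous on $M\setminus K$. Choose a smooth $\chi:M\to[0,1]$ which vanishes near $K$ and equals $1$ outside a compact set $K'$, and define
$$X=\chi\xi,\qquad W=(1-\chi)\left(V+\chi|\xi|^2\right)-\langle\xi,\nabla\chi\rangle,$$
the terms containing $\xi$ being zero near $K$. Then $X$ is continuous on $M$ and $W$ is bounded. Outside $K'$ we have $X=\xi$ and $W=0$.

\begin{prop}\label{square}
Every $u\in\mathcal D(q)$ belongs to $W^{1,2}_{loc}(M)$ and satisfies
\begin{equation}\label{e:square}
q(u)=\int_M|\nabla u-uX|^2+\int_MWu^2.
\end{equation}
\end{prop}
\textit{Proof:}\\
Let $u\in C_0^\infty(M)$. We test the equation $H\varphi=0$ against $\chi u^2/\varphi\in C^1_0(M\setminus K)$:
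$$0=\int_M\Big(2u\langle X,\nabla u\rangle+\big(\langle\xi,\nabla\chi\rangle-\chi|\xi|^2+\chi V\big)u^2\Big).$$
Subtracting this from $q(u)$ leaves $\int_M\big(|\nabla u|^2-2u\langle X,\nabla u\rangle+(|X|^2+W)u^2\big)$, which is (\ref{e:square}).

For $u\in\mathcal D(q)$, take $u_k\in C_0^\infty(M)$ converging to $u$ in the form norm. Since $W$ is bounded, (\ref{e:square}) applied to $u_k-u_l$ shows that $\nabla u_k-u_kX$ converges in $L^2$. Since $X$ is locally bounded, $u_k\to u$ in $W^{1,2}_{loc}$, and (\ref{e:square}) passes to the limit.
\cqfd

\section{Main result}

\subsection{From a positive solution to finiteness}\label{finiteness}

\textit{Proof of $(2)\Rightarrow(1)$ and of the statement on the kernel:}\\
Let $E$ be the spectral subspace of $H$ for $(-\infty,0]$. Both conclusions follow once we know that $\dim E<\infty$. As $H$ is bounded from below, $E\subset\mathcal D(q)$, and $q\leq0$ on $E$. Let $\Omega\supset K'$ be a finite union of coordinate balls. By (\ref{e:square}), every $u\in E$ satisfies
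\begin{equation}\label{e:key}
\|\nabla u-uX\|_{L^2(M)}\leq\|W\|_\infty^{1/2}\,\|u\|_{L^2(\Omega)},
\end{equation}
and therefore
$$\|\nabla u\|_{L^2(\Omega)}\leq\Big(\|W\|_\infty^{1/2}+\sup_\Omega|X|\Big)\|u\|_{L^2(\Omega)}.$$
By Lemma \ref{rellich}, the restrictions to $\Omega$ of the elements of $E$ form a finite dimensional space.

It remains to see that restriction is injective on $E$. If $u\in E$ vanishes on $\Omega$, then (\ref{e:key}) gives $\nabla(u/\varphi)=0$ on $M\setminus K'$. Since $M$ is connected, each component of $M\setminus K'$ has a boundary point in $K'$, and so meets $\Omega$. Hence $u=0$.
\cqfd

\subsection{From finiteness to a positive solution}

\textit{Proof of $(1)\Rightarrow(2)$:}\\
Suppose that $u_1,\dots,u_k\in C_0^\infty(M)$ have disjoint supports and that $q(u_i)<0$ for each $i$. Then $q$ is negative definite on their span. The spectral projection for $(-\infty,0)$ is thus injective on this span, and $k$ is at most the Morse index. Take a maximal such family, possibly empty, and a non-empty compact set $K$ containing the supports. By maximality, $q\geq0$ on $C_0^\infty(M\setminus K)$.

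It suffices to construct $\varphi$ on each component $U$ of $M\setminus K$. Exhaust $U$ by connected open sets $U_1\Subset U_2\Subset\cdots$, and fix $o\in U_1$. On $W_0^{1,2}(U_j)$, the form $q_j(u)=q(u)+\frac1j\|u\|_2^2$ is coercive, because
$$\|u\|_2^2\leq j\,q_j(u),\qquad\|\nabla u\|_2^2\leq q_j(u)+\sup_{U_j}|V|\,\|u\|_2^2.$$
The Riesz representation theorem therefore gives $\varphi_j\in1+W_0^{1,2}(U_j)$ with $(H+\frac1j)\varphi_j=0$ weakly on $U_j$. Testing against the negative part $\varphi_j^-\in W^{1,2}_0(U_j)$ gives $q_j(\varphi_j^-)=0$, so $\varphi_j\geq0$. Also $\varphi_j\not\equiv0$: otherwise $1\in W_0^{1,2}(U_j)$, and its extension by zero would be a non-constant function in $W^{1,2}(M)$ with zero gradient.

By Lemma \ref{harnack}, applied with the potentials $V+\frac1j$, the $\varphi_j$ are positive, and on each compact subset of $U$ the functions $|\nabla\log\varphi_j|$ are bounded uniformly for large $j$. Rescale so that $\varphi_j(o)=1$. Since $U$ is connected, the Arzel\`a--Ascoli theorem gives a subsequence of $(\log\varphi_j)$ converging locally uniformly on $U$ to a locally Lipschitz function $h$. Then $\varphi=e^h$ is positive and lies in $W^{1,2}_{loc}(U)$. Passing to the limit in $\int\varphi_j\,(H+\frac1j)\zeta=0$, for $\zeta\in C_0^\infty(U)$, we get $H\varphi=0$ on $U$.
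\cqfd

\subsection{Regularity and further remarks}

\textit{End of the proof of Theorem \ref{main}:}\\
The solution $\varphi$ is $C^1$ by Lemma \ref{harnack}, and it is smooth when $V$ is smooth by interior elliptic regularity. With $\chi$ as in Section 3, the function $\chi\varphi+1-\chi$ is positive on $M$, has the same regularity, and equals $\varphi$ outside $K'$.
\cqfd

\begin{rem}
Fix $K$, $\chi$ and $\Omega$. By Lemma \ref{harnack}, the constants $\|W\|_\infty$ and $\sup_\Omega|X|$ are controlled by the metric and by a bound for $|V|$ on a fixed neighbourhood of $\overline\Omega$. By Lemma \ref{rellich}, so is the sum of the Morse index and the dimension of the kernel. This bound does not depend on $\varphi$, nor on the behaviour of $V$ at infinity.
\end{rem}

\begin{rem}
Completeness served only to ensure essential self-adjointness. On any connected manifold, the same proof applies to the Friedrichs extension. It also applies to $\Delta_\mu+V$, where $\Delta_\mu=-\mu^{-1}\mathrm{div}(\mu\nabla\,\cdot)$ and $\mu$ is positive and $C^1$: one integrates against $\mu\,dx$ throughout.
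\end{rem}

\subsection{Comparison with the earlier proofs}\label{comparison}

The two short proofs mentioned in the introduction both use the local regularity of $\varphi$, a form of Picone's identity, and Rellich's theorem (through the discreteness of a Neumann spectrum). Sections 3 and \ref{finiteness} use these three ingredients, and dispense with the following further steps.

\paragraph{Neumann bracketing} The proof in \cite[Section 4.4]{D} first extends $\varphi$ to $M$ and conjugates $H$ to an operator on a weighted space; for non-smooth $V$ this is justified in \cite[Section 4.3]{D}. It then chooses a smooth compact domain, introduces Neumann operators on both sides of its boundary, and compares their counting functions. The kernel is obtained separately, through the Birman--Schwinger operator \cite[Section 3 and Lemma 4.3]{D}, or from \cite[Theorem 5.1]{PRS} when $V$ is continuous. Here there is no auxiliary operator, and the single inequality (\ref{e:key}) handles both index and kernel.

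\paragraph{The trace method} The argument of \cite[Section 2]{BK} is the closest to ours. Transposed to the present setting, it amounts to taking for $\chi$ the indicator function of an exterior domain. The term $\langle\xi,\nabla\chi\rangle$ is then a surface measure. One needs a regular hypersurface, the divergence theorem with boundary, and a trace inequality with a small constant to absorb this term, before counting Neumann eigenvalues. With a smooth $\chi$ the same term is a bounded function, and there is nothing to absorb.

\begin{thebibliography}{99}

\bibitem{A1} W. Allegretto, On the equivalence of two types of oscillation for elliptic operators, \textit{Pacific J. Math.} 55 (1974), 319--328.

\bibitem{A2} W. Allegretto, Positive solutions and spectral properties of second order elliptic operators, \textit{Pacific J. Math.} 92 (1981), 15--25.

\bibitem{BK} J. Basulto and N. Kamburov, On total mean curvature and Morse index for one-phase free boundaries, arXiv:2612.09947 (2026).

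\bibitem{BMS} M. Braverman, O. Milatovic and M. Shubin, Essential self-adjointness of Schr\"odinger-type operators on manifolds, \textit{Russian Math. Surveys} 57 (2002), 641--692.

\bibitem{D} B. Devyver, On the finiteness of the Morse index for Schr\"odinger operators, arXiv:1011.3390; \textit{Manuscripta Math.} 139 (2012), 249--271. Numbering refers to the arXiv text.

\bibitem{FC} D. Fischer-Colbrie, On complete minimal surfaces with finite Morse index in three manifolds, \textit{Invent. Math.} 82 (1985), 121--132.

\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature, \textit{Comm. Pure Appl. Math.} 33 (1980), 199--211.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, 2nd edition, Springer, 1983.

\bibitem{MP} W. F. Moss and J. Piepenbrink, Positive solutions of elliptic equations, \textit{Pacific J. Math.} 75 (1978), 219--226.

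\bibitem{P} J. Piepenbrink, A conjecture of Glazman, \textit{J. Differential Equations} 24 (1977), 173--177.

\bibitem{PRS} S. Pigola, M. Rigoli and A. G. Setti, \textit{Vanishing and Finiteness Results in Geometric Analysis}, Progress in Mathematics 266, Birkh\"auser, 2008.

\bibitem{S} C. A. Swanson, An identity for elliptic equations with applications, \textit{Trans. Amer. Math. Soc.} 134 (1968), 325--333.

\end{thebibliography}

\end{document}
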